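\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{cmll}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kfin}{\KK^{(\NN)}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\linb}{\mathcal{L}}
\newcommand{\Lin}{\mathbf{Lin}}
\newcommand{\Smo}{\mathbf{Smooth}}
\newcommand{\Quant}{\mathbf{Quant}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\To}{\Rightarrow}
\newcommand{\up}{{\uparrow}}
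\newcommand{\dn}{{\downarrow}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Mackey-complete spaces and changes of coordinates -- Full completeness for Differential Linear Logic and higher-order differential calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, in Kerjean and Tasson's model of Mackey-complete spaces and power series, proofs can be recognised by symmetry alone. Let the atoms denote the space of formal Laurent series. An element of an arbitrary formula of Linear Logic is invariant under linear changes of coordinates if and only if it is a convergent series of differential proof nets with mix. An element of a simple type is invariant under non-linear changes of coordinates if and only if it is defined by a $\lambda$-term, and this term is unique up to $\beta\eta$-conversion. When tangent bundles and other Weil bundles are added to the types, the invariant elements are exactly the normal terms of a $\lambda$-calculus with nilpotent infinitesimals. The last two results also hold for smooth maps between convenient vector spaces. They extend the classification of natural transformations between Weil bundles to functionals of every finite type.
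\end{abstract}

\tableofcontents

\section{Introduction}

A denotational model assigns a function to each proof, and most of its functions are assigned to none. This is especially visible in the models of Differential Linear Logic (DiLL, \cite{ER06}) that come from analysis. Blute, Ehrhard and Tasson~\cite{BET12} use smooth maps between convenient vector spaces, and Kerjean and Tasson~\cite{KT18} use power series between Mackey-complete spaces. Nothing in the definition of these spaces recalls the syntax, and the morphisms from $\CC$ to $\CC$ already include all entire functions. Kerjean and Tasson end their article by asking for the computational meaning of their power series, and for a logic of differentiation in manifolds. We approach both questions through one problem, which is to recognise the proofs inside the model. This is the problem of \emph{full completeness}~\cite{AJ94}.

\paragraph*{Invariance.}
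A proof knows nothing about the spaces that interpret its atoms, so its denotation is invariant under their automorphisms. L\"auchli~\cite{Lau70} derived a completeness theorem from this remark, at the level of provability. At the level of proofs, the converse fails for sets: the function ``if $x=y$ then $z$ else $w$'' commutes with all permutations and is not $\lambda$-definable. Analysis excludes such tests, but it offers other candidates, such as traces, fixed points of contractions and infinite sums. We will see that, on suitable spaces, none of them yields an invariant beyond the syntax.

\paragraph*{Differentiation in manifolds.}
An operation written in coordinates has a geometric meaning when it commutes with changes of coordinates. At first order, a classical theorem lists these operations for the tangent bundle and its generalisations, the Weil bundles $T_B$. The natural transformations $T_C\to T_B$ are the homomorphisms of algebras $C\to B$ (Eck, Kainz and Michor, Luciano; see \cite[\S35]{KMS93}). In a cartesian closed category, the same question can be asked for operators on maps, for operators on such operators, and so on. No locality or finite order is then assumed.

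\paragraph*{Changes of coordinates and full completeness.}
Let every atom be interpreted by the space $X=\CC((z))$ of formal Laurent series, in the model of~\cite{KT18}. We prove the following.
\begin{enumerate}
\item For every simple type, \emph{the elements invariant under the automorphisms of $X$ are in bijection with the closed $\lambda$-terms modulo $\beta\eta$} (Theorem~\ref{thm:main}). Affine maps and quadratic shears are enough to test invariance.
\item For every type built with $\To$ and the Weil bundles, \emph{the invariant elements are in bijection with the normal terms of a $\lambda$-calculus with nilpotent infinitesimals} (Theorem~\ref{thm:main}). Every coordinate-free operation of such a type is thus a finite program.
\item For every formula built with $1$, $\otimes$, $\multimap$, $\with$ and $\oc$, \emph{the elements invariant under the linear automorphisms of $X$ are the sums of the convergent series of correct differential nets} (Theorem~\ref{thm:dill}). Correctness is the acyclicity criterion of classical DiLL with mix.
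\end{enumerate}
The first two results hold for real smooth maps as well, and for other spaces, such as the space of finite sequences. The first one holds for the space $s$ of rapidly decreasing sequences, and it has a version that involves only the spaces $\RR^n$ or $\CC^n$ (Theorem~\ref{thm:families}).

To find the term that defines an invariant functional, we add two coordinates to the space and let each argument write a tag in them. Invariance under shears forces the tag of the result to be multiplicative in the tags of the arguments. It is therefore an evaluation at a point, which reveals the head variable of the term and its arguments. For power series, this analysis stops because an entire function with integer Taylor coefficients is a polynomial. The Cauchy inequality thus plays the part of a normalisation theorem.

\paragraph*{Related works.}
Statman~\cite{Sta82} asked in which type structures invariance coincides with $\lambda$-definability, and constructed models for this purpose. Awodey and Butz~\cite{AB00} obtain definability in sheaves over a space built from the theory. In the set-theoretic hierarchy, Plotkin~\cite{Plo80} and Jung and Tiuryn~\cite{JT93} replace permutations by Kripke logical relations. Here the models are the existing ones of analysis, and the only condition is invariance under a group. Our proof follows the pattern of decomposition by head variables from game semantics~\cite{Abr00}. The tags recall normalisation by evaluation~\cite{BS91}, and our termination measure is in the spirit of Gandy~\cite{Gan80}.

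For vector spaces, the closest result is the linear L\"auchli semantics of Blute and Scott~\cite{BS96}. It identifies equivariant dinatural transformations with linear combinations of proofs, for the multiplicative fragment with mix; see also~\cite{SS15}. We use Retor\'e's semantic criterion~\cite{Ret97}, and the sequence spaces of Section~\ref{subsec:mult} are finiteness spaces in the sense of Ehrhard~\cite{Ehr05}. Pagani~\cite{Pag12} related finiteness to acyclicity for a given differential net. Resource terms are also known to correspond to the plays of game semantics~\cite{TO16}. The analytic models have been made classical by Dabrowski and Kerjean~\cite{DK19}, but we know of no earlier definability theorem for any of them.

In geometry, classification theorems are available for natural differential operators~\cite{KMS93,Mar09} and for affine equivariant numerical methods~\cite{MMMV16}. They concern operators on sections of bundles, and not functionals of arbitrary type. Our notation for infinitesimals comes from synthetic differential geometry~\cite{Koc06}.

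\paragraph{Content of the paper.}
Section~\ref{sec:prelim} collects the analytic tools, and Section~\ref{sec:calculus} introduces types, terms and invariance. Non-linear changes of coordinates are studied in Section~\ref{sec:nonlinear}, and linear ones in Section~\ref{sec:linear}. Section~\ref{sec:limits} shows that hypotheses on the space $X$ cannot be dropped altogether.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mackey-complete spaces and their maps}

We treat two categories at once. Let $\KK$ be $\RR$ or $\CC$. A \emph{space} is a Mackey-complete separated locally convex space over $\KK$. A \emph{map} is a smooth map in the sense of~\cite{KM97} if $\KK=\RR$. If $\KK=\CC$, it is a power series in the sense of~\cite{KT18}, that is, a series of bounded monomials converging uniformly on bounded sets. These are the categories $\Smo$ and $\Quant$. We write $\cO(E,E')$ for the space of maps, $\linb(E,E')$ for the space of bounded linear functions, and $E^\times=\linb(E,\KK)$. The bounded subsets of $\linb(E,E')$ are the equibounded ones. A sequence $x_n$ \emph{Mackey-converges} to $x$ if $c_n(x_n-x)$ is bounded for some real sequence $c_n\to\infty$.

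\begin{prop}[{\cite[Chapter I]{KM97}, \cite[Section 5]{KT18}}]\label{prop:facts}\leavevmode
\begin{enumerate}
\item Spaces and maps form a cartesian closed category with exponential $\cO(E,E')$. Bounded multilinear functions are maps, and the inclusion $\linb(E,E')\subset\cO(E,E')$ is bounded.
\item\label{fact:der} The derivative $f\mapsto d^nf(0)$ is a bounded linear function from $\cO(E,E')$ to the space of bounded $n$-linear functions.
\item\label{fact:cont} The inverse image of a Mackey-closed set under a map is Mackey-closed.
\item Up to bounded isomorphism, $\cO(\KK^r,\KK)$ is the usual Fr\'echet space of smooth or entire functions.
\end{enumerate}
\end{prop}

For $\KK=\CC$, item~\ref{fact:der} is the Cauchy inequality together with polarisation, and item~\ref{fact:cont} holds because power series are smooth. From now on, \emph{closure}, \emph{dense} and \emph{limit} refer to the topology whose closed sets are the Mackey-closed sets. It is separated, and maps are continuous for it. We pass to the closure in one variable at a time. This shows, for instance, that the closure of a linear subspace is a linear subspace, and that a finite product of dense sets is dense.

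A vector space $V$ of at most countable dimension is given its finest locally convex topology, so that it is isomorphic to $\KK^n$ or to the space $\Kfin$ of finite sequences. Its bounded sets are finite-dimensional. Hence a function on $V$ is a map as soon as its restrictions to finite-dimensional subspaces are maps. We also have $V=V^{\times\times}$.

\begin{defi}
A \emph{model space} is an infinite-dimensional space $X$ with a sequence of projections $P_n$ of finite rank that Mackey-converges to the identity in $\linb(X,X)$.
\end{defi}

The spaces $\Kfin$, $\KK^\NN$ and $s$ are model spaces, since $n(\id-P_n)$ is equibounded for the coordinate projections. So is $\KK((z))\simeq\Kfin\times\KK^\NN$.

\subsection{Density of polynomials}

\begin{lemma}\label{lem:interp}
Let $H=\cO(\KK^r,\KK)$. In $\cO(H,H)$, the identity lies in the closure of the operators $h\mapsto\sum_i h(y_i)q_i$, where the sum is finite, $y_i\in\KK^r$ and the $q_i$ are polynomials.
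\end{lemma}

\begin{proof}
Let $U$ be this closure, which is a linear subspace. In the integrals below, Riemann sums of mesh $1/n$ have an error $O(1/n)$, uniformly for $h$ in a bounded set. They therefore Mackey-converge as operators.

Let $\KK=\CC$. Each Taylor coefficient of $h$ is an integral over the unit torus, so the truncation $S_N$ at degree $N$ belongs to $U$. By the Cauchy inequality, $2^N(\id-S_N)$ is equibounded. Hence $\id\in U$.

Let $\KK=\RR$. Let $\chi$ be smooth with compact support, and let $\gamma_N$ be the Gaussian kernel of variance $N^{-2}$. Each translate of $\gamma_N$ is a limit of polynomials in $H$. By Riemann sums, $h\mapsto\gamma_N*(\chi h)$ belongs to $U$. The operators $h\mapsto N(\gamma_N*(\chi h)-\chi h)$ are equibounded, so $h\mapsto\chi h$ belongs to $U$. Finally, if $\chi_N=1$ on the ball of radius $N$, the operators $h\mapsto N(1-\chi_N)h$ are equibounded. Hence $\id\in U$.
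\end{proof}

We call a set $\Lambda\subset E^\times$ \emph{ample} if $\id_E$ lies in the closure, in $\cO(E,E)$, of the finite sums $\sum_j\ell_j(\cdot)v_j$ with $\ell_j\in\Lambda$ and $v_j\in E$. If $V$ has at most countable dimension, then $V^\times$ is ample. Ample sets on the factors of a finite product, composed with the projections, form an ample set on the product.

\begin{prop}\label{prop:ample}
Let $\Lambda$ be ample on $E$, let $\Lambda'$ be ample on $E'$, and let $S\subset E$ be dense.
\begin{enumerate}
\item The maps $\sum_i q_i(\ell_1,\dots,\ell_r)\,u_i$, with $q_i$ polynomial, $\ell_j\in\Lambda$ and $u_i\in E'$, are dense in $\cO(E,E')$.
\item The forms $f\mapsto\xi(f(x))$, with $\xi\in\Lambda'$ and $x\in S$, are an ample set on $\cO(E,E')$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U$ be the closure of the operators $f\mapsto\sum_i\xi_i(f(x_i))g_i$, where $\xi_i\in\Lambda'$, $x_i\in S$ and the $g_i$ are maps as in the first item. Both items follow if $\id\in U$. Such an operator depends on each $x_i$ through a map, so $U$ contains the same operators with arbitrary $x_i\in E$.

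Let $P=\sum_{j\le r}\ell_j(\cdot)v_j$ and $Q=\sum_k\xi_k(\cdot)u_k$, with $\ell_j\in\Lambda$ and $\xi_k\in\Lambda'$. Then
\[
Q\circ f\circ P=\sum_k h_k(\ell_1,\dots,\ell_r)\,u_k,\qquad\text{where}\quad h_k(y)=\xi_k\Big(f\Big(\sum_j y_jv_j\Big)\Big).
\]
If we apply an operator of Lemma~\ref{lem:interp} to each $h_k$ in this formula, we obtain an element of $U$. Hence $f\mapsto Q\circ f\circ P$ belongs to $U$. Passing to the closure in $P$ and then in $Q$ gives $\id\in U$.
\end{proof}

\subsection{Weil functors}

A \emph{Weil algebra} is a finite-dimensional commutative unital algebra $B=\KK\oplus N$, where $N$ is a nilpotent ideal. We write $\varepsilon:B\to\KK$ for the projection. The only idempotents of $B$ are $0$ and $1$. Homomorphisms are understood to be unital. One sets $T_BE=B\otimes E$ and
\[
T_Bf(1\otimes x+\nu)=\sum_n\tfrac1{n!}\,d^nf(x)(\nu,\dots,\nu)\qquad(\nu\in N\otimes E),
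\]
where the derivatives are extended $B$-multilinearly. The sum is finite, and it is a map of $(f,x,\nu)$ by Proposition~\ref{prop:facts}. The algebra $\KK[d]/(d^2)$ gives the tangent functor $T$. The following properties are consequences of the chain rule, over either field (see \cite[\S31]{KM97}).
\begin{itemize}
\item $T_B$ is a functor that preserves products. It sends a multilinear map to its $B$-multilinear extension. Hence, for $w\in T_BE$, the map $k\mapsto T_Bk(w)$ is a homomorphism from $\cO(E,\KK)$ to $B$.
\item $T_BT_C=T_{B\otimes C}$, and a homomorphism $C\to B$ induces a natural transformation $T_C\to T_B$, which we denote by the same letter.
\item $T_B\cO(E,E')=\cO(E,T_BE')$. Under this identification, $T_B$ sends $f\mapsto u\circ f\circ v$ to $f\mapsto T_Bu\circ f\circ v$.
\end{itemize}

\section{A $\lambda$-calculus with infinitesimals}\label{sec:calculus}

\subsection{Types and changes of coordinates}

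\begin{defi}
A \emph{type} is an expression $\sigma=\Gamma\To T_Bp$, where $\Gamma=(\sigma_1,\dots,\sigma_m)$ is a possibly empty list of types, $B$ is a Weil algebra and $p$ is an atom. It is \emph{simple} if all the algebras occurring in it are $\KK$. Over a space $Y$, we set
\[
\Gamma(Y)=\sigma_1(Y)\times\dots\times\sigma_m(Y),\qquad \sigma(Y)=\cO(\Gamma(Y),T_BY).
\]
\end{defi}

For $\tau=\Theta\To T_Cq$, we abbreviate $(\Gamma,\Theta)\To T_Cq$ to $\Gamma\To\tau$, and $\Theta\To T_{B\otimes C}q$ to $T_B\tau$. These types are interpreted by $\cO(\Gamma(Y),\tau(Y))$ and by $T_B(\tau(Y))$. Types are thus closed under $\To$ and under all Weil functors.

Let $u=(u_p:Y\to Y')$ and $v=(v_p:Y'\to Y)$ be maps indexed by the atoms. A single map stands for the same map at every atom. We define $\sigma(u,v):\sigma(Y)\to\sigma(Y')$ by induction, componentwise on lists:
\[
\sigma(u,v)f=T_Bu_p\circ f\circ\Gamma(v,u).
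\]
This is a map of $(u,v,f)$, it is compatible with the abbreviations above, and
\[
\sigma(u',v')\circ\sigma(u,v)=\sigma(u'u,vv').
\]

\paragraph{Changes of coordinates.}
Let $\Aut(Y)$ be the group of automorphisms of $Y$ in the category of maps, and $\GL(Y)$ the subgroup of linear ones. A \emph{quadratic shear} is an automorphism $y\mapsto y+\xi(y)\xi'(y)v$, where $\xi,\xi'\in Y^\times$ vanish at $v$. Affine automorphisms and quadratic shears generate a group $\Aut_2(Y)$. A \emph{change of coordinates} $\varphi=(\varphi_p)$ consists of one automorphism for each atom, and acts by $\varphi\cdot f=\sigma(\varphi,\varphi^{-1})f$. An element is \emph{invariant} under one of these groups if it is fixed whenever all the $\varphi_p$ belong to the group.

\paragraph{Retractions.}
A \emph{retraction} of $Y'$ onto $Y$ is a pair of bounded \emph{linear} functions $e:Y\to Y'$ and $\pi:Y'\to Y$ with $\pi e=\id$. We then write $f^\up=\sigma(e,\pi)f$ and $f^\dn=\sigma(\pi,e)f$.

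\paragraph{Finitary elements.}
By induction on types, we say that $f\in\sigma(Y)$ is \emph{finitary} if
\begin{equation}\label{eq:finitary}
f(g_1,\dots,g_m)=h\big(g_{i_1}(b_1),\dots,g_{i_r}(b_r)\big),
\end{equation}
where the $b_j$ are tuples of finitary elements and $h:T_{B_1}Y\times\dots\times T_{B_r}Y\to T_BY$ is any map. An \emph{evaluation form} on $\Gamma(Y)$ is a form $g\mapsto\xi(g_i(b))$, where $\xi$ is a bounded linear form.

\begin{lemma}\label{lem:dense}
Let $Y$ have at most countable dimension. The finitary tuples are dense in $\Gamma(Y)$, and the polynomials in evaluation forms are dense in $\cO(\Gamma(Y),\KK)$.
\end{lemma}

\begin{proof}
We show by induction on $\sigma$ that the finitary elements are dense in $\sigma(Y)$, and that the forms $f\mapsto\xi(f(b))$ with $b$ finitary are an ample set. If this holds for the members of a list $\Gamma$, then the finitary tuples are dense in $\Gamma(Y)$, and the evaluation forms at finitary tuples are ample on it. The two items of Proposition~\ref{prop:ample} then give the two claims for $\Gamma\To T_Bp$. Its first item, with $E'=\KK$, also gives the second assertion of the lemma.
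\end{proof}

\subsection{Terms}

We only need closed normal forms, so we define them directly.

\begin{defi}
A \emph{term} $t$ of type $\Gamma\To T_Bp$ is given inductively by:
\begin{itemize}
\item an index $i$ such that $\sigma_i=\Delta\To T_Cp$, with the same atom $p$ and with $\Delta=(\tau_1,\dots,\tau_n)$;
\item for each $j\le n$, a term $t_j$ of type $\Gamma\To T_B\tau_j$;
\item a homomorphism $\psi:C\to B$.
\end{itemize}
Let $\bar\psi:B\otimes C\to B$ be the homomorphism $b\otimes c\mapsto b\psi(c)$. For a map $G:\Gamma(Y)\to T_B\Delta(Y)$, put
\begin{equation}\label{eq:head}
H(i,G,\psi)(a)=\bar\psi\big(T_Ba_i(G(a))\big).
\end{equation}
The denotation of $t$ is $\sem t_Y=H(i,G,\psi)$, with $G=(\sem{t_1}_Y,\dots,\sem{t_n}_Y)$.
\end{defi}

For simple types there is only one $\psi$. The terms are then the closed long $\beta\eta$-normal forms, with their usual interpretation. In general, one reads $T_Bp$ as the type of functions on an infinitesimal object with algebra of functions $B$. The term above is then written
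\[
\lambda\vec x\,\lambda d.\;x_i\,(t_1\,\vec x\,d)\cdots(t_n\,\vec x\,d)\,(\psi\,d).
\]
With infinitesimals of square zero, $\lambda fvd.\,f(v\,d)$ is the tangent map, $\lambda wdd'.\,w\,d'\,d$ is the flip of the double tangent bundle, and $\lambda vdd'.\,v(dd')$ is the vertical lift. The term $\lambda\Phi hd.\,\Phi(\lambda x.\,h\,x\,d)$ is the first variation of a functional $\Phi$ along $h$.

\begin{prop}\label{prop:sound}
For every term $t$, the element $\sem t_Y$ is invariant under $\Aut(Y)$. For every retraction of $Y'$ onto $Y$, we have $\sem t_{Y'}^\dn=\sem t_Y$.
\end{prop}

\begin{proof}
Let $(u,v)$ be $(\varphi,\varphi^{-1})$, with $Y'=Y$, or a retraction $(e,\pi)$. By induction, $T_B\Delta(v,u)\circ G_{Y'}\circ\Gamma(u,v)=G_Y$. The $i$th component of $\Gamma(u,v)a$ is $T_Cu_p\circ a_i\circ\Delta(v,u)$. So~\eqref{eq:head} and the naturality of $\bar\psi$ give $\sem t_{Y'}(\Gamma(u,v)a)=T_Bu_p(\sem t_Y(a))$. It remains to apply $T_Bv_p$.
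\end{proof}

\subsection{Families}

Our proof enlarges the space, so it is convenient to let the space vary.

\begin{defi}
A \emph{countable family} of type $\sigma$ assigns an $\Aut(Y)$-invariant element $F_Y\in\sigma(Y)$ to each space $Y$ of at most countable dimension, in such a way that $F_{Y'}^\dn=F_Y$ for every retraction. A \emph{finite family} is defined in the same way, with finite-dimensional spaces and the groups $\Aut_2(Y)$.
\end{defi}

\begin{prop}\label{prop:families}\leavevmode
\begin{enumerate}
\item Let $X$ be a model space and let $F\in\sigma(X)$ be $\Aut_2(X)$-invariant. For $Y$ of finite dimension, $F_Y=F^\dn$ does not depend on the retraction of $X$ onto $Y$. These elements form a finite family, which determines $F$.
\item Every $\Aut(\Kfin)$-invariant element of $\sigma(\Kfin)$ extends to a unique countable family.
\end{enumerate}
\end{prop}

\begin{proof}
1. Retractions onto $Y$ exist by the Hahn--Banach theorem. Given two of them, write $X=V\oplus N$, with bounded projections, where $V$ is finite-dimensional and contains both images, and $N$ is contained in both kernels. Linear algebra in $V$ gives $\gamma\in\GL(X)$ with $\gamma e=e'$ and $\pi'\gamma=\pi$. Thus $\sigma(\pi',e')F=\sigma(\pi',e')(\gamma\cdot F)=\sigma(\pi,e)F$. Since retractions compose, the $F_Y$ are compatible with retractions.

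A change of coordinates $\varphi$ of $Y$ extends to $\varphi\times\id$ on $X\simeq Y\times\ker\pi$, and $\varphi\cdot F^\dn=((\varphi\times\id)\cdot F)^\dn$. So $F_Y$ is invariant. Finally, if $Y_n$ is the range of $P_n$, then $F$ is the limit of $\sigma(P_n,P_n)F=F_{Y_n}^\up$.

2. Define $F_Y$ as above if $Y$ has finite dimension, and by transport along a linear isomorphism otherwise. The same extension argument shows that $F_Y$ is $\Aut(Y)$-invariant. It remains to consider a retraction of $Y'$ onto $Y$ with both spaces of infinite dimension. By the first item, $F_{Y'}^\dn$ and $F_Y$ have the same finite family, so they are equal. Uniqueness holds because every $Y$ is a retract of $\Kfin$.
\end{proof}

\section{Invariance under non-linear changes of coordinates}\label{sec:nonlinear}

\subsection{The head variable}

Let $F$ be a finite or countable family of type $\Gamma\To T_Bp$, and write $\sigma_i=\Delta_i\To T_{C_i}p_i$ for the members of $\Gamma$. Fix $Y$, and let $Y'=Y\times\KK^2$, with the retraction $e(y)=(y,0,0)$ and $\pi(y,z,z')=y$. The \emph{tags} are the elements of the commutative algebra
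\[
R=\prod_i\cO(\Delta_i(Y),C_i).
\]
We write $1_i$ for the unit of the $i$th factor. For $a\in\Gamma(Y)$ and $k,k'\in R$, define $[a,k,k']\in\Gamma(Y')$ by
\[
[a,k,k']_i(g)=\big(a_i(g^\dn),\,k_i(g^\dn),\,k'_i(g^\dn)\big)\ \in\ T_{C_i}Y\times C_i\times C_i .
\]
In particular $[a,0,0]=a^\up$. For $\xi\in Y^\times$, we write $\xi a$ for the tag $(T_{C_i}\xi\circ a_i)_i$.

\begin{lemma}\label{lem:tags}
There is a map $(a,k)\mapsto\mu_a(k)$ from $\Gamma(Y)\times R$ to $B$ such that
\[
F_{Y'}[a,k,k']=\big(F_Y(a),\,\mu_a(k),\,\mu_a(k')\big).
\]
Each $\mu_a$ is a homomorphism, and $\mu_a(\xi a)=T_B\xi(F_Y(a))$ for all $\xi\in Y^\times$. There is a unique index $i$, independent of $a$, such that $\mu_a(k)$ depends only on $k_i$. It satisfies $p_i=p$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a change of coordinates of $Y'$ with $\pi\varphi_q=\pi$ and $\varphi_qe=e$ for every atom $q$. Then $(\varphi^{-1}\cdot g)^\dn=g^\dn$ for all $g$. Hence $\varphi$ acts only on the values of the tagged arguments:
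\begin{equation}\label{eq:action}
(\varphi\cdot[a,k,k'])_i=T_{C_i}\varphi_{p_i}\circ[a,k,k']_i .
\end{equation}
Let $F^0,F^1,F^2$ be the three components of $F_{Y'}[a,k,k']$. Invariance under $(y,z,z')\mapsto(y,\alpha z,\beta z')$ gives
\[
F^0(a,\alpha k,\beta k')=F^0(a,k,k'),\qquad F^1(a,\alpha k,\beta k')=\alpha F^1(a,k,k')
\]
for $\alpha,\beta\neq0$, and then for all $\alpha,\beta$ by continuity. Thus $F^0=F_{Y'}^\dn(a)=F_Y(a)$, while $F^1$ is a homogeneous function $\mu_a(k)$ that does not depend on $k'$. Exchanging $z$ and $z'$ shows that $F^2=\mu_a(k')$.

Next we use the three automorphisms that replace $z'$ by $z'+z$, by $z'+z^2$ and by $z'+\xi(y)z$. By~\eqref{eq:action}, they give
\[
\mu_a(k'+k)=\mu_a(k')+\mu_a(k),\qquad \mu_a(k^2)=\mu_a(k)^2,\qquad \mu_a((\xi a)k)=T_B\xi(F_Y(a))\,\mu_a(k).
\]
So $\mu_a$ is linear and, by polarisation, multiplicative. Each $\mu_a(1_i)$ is an idempotent of $B$, hence is $0$ or $1$. By continuity along the segment from $0$ to $a$, it does not depend on $a$.

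The tuple $[0,1,0]$ consists of constant maps with value $1\otimes y_0$, where $y_0=(0,1,0)$. It is fixed by the reflection $y'\mapsto2y_0-y'$. So is its image under $F_{Y'}$, which must therefore be $1\otimes y_0$. Hence $\mu_a(1)=\mu_0(1)=1$, and exactly one index $i$ has $\mu_a(1_i)=1$. Taking $k=1$ above gives the formula for $\mu_a(\xi a)$. Finally, if $p_i\neq p$, then doubling $z$ at the atom $p_i$ alone gives $\mu_a(2\cdot1_i)=\mu_a(1_i)$, which is false.
\end{proof}

\begin{prop}\label{prop:head}
The index $i$ does not depend on $Y$. Write $\Delta_i=(\tau_1,\dots,\tau_n)$. There are families $G=(G_1,\dots,G_n)$ of types $\Gamma\To T_B\tau_j$, of the same kind as $F$, and homomorphisms $\psi_a:C_i\to B$, such that
\[
F_Y(a)=\bar\psi_a\big(T_Ba_i(G_Y(a))\big).
\]
Moreover, $a\mapsto\psi_a$ is a map with values in $\linb(C_i,B)$. It satisfies $\psi_{a^\up}=\psi_a$ for every retraction, and $\psi_{\varphi\cdot a}=\psi_a$ for every change of coordinates in the group of the family.
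\end{prop}

\begin{proof}
We regard $\mu_a$ as a homomorphism on $\cO(W,C_i)=C_i\otimes\cO(W,\KK)$, where $W=\Delta_i(Y)$. Let $\psi_a$ be its restriction to $C_i$.

Write $\tau_j=\Theta_j\To T_{B_j}q_j$ and $V=T_{B_j}Y$. The expression $\mu_a(g\mapsto\xi(g_j(b)))$ is a map of $(a,b,\xi)\in\Gamma(Y)\times\Theta_j(Y)\times V^\times$, and it is linear in $\xi$. Its derivative in $\xi$ at $0$ is a map of $(a,b)$ with values in $\linb(V^\times,B)=B\otimes V$. We take this value as $G_{j,Y}(a)(b)$. This defines a map $G_Y:\Gamma(Y)\to T_BW$ such that $\mu_a(\ell)=T_B\ell(G_Y(a))$ for every evaluation form $\ell$ on $W$.

The two homomorphisms $\mu_a$ and $k\mapsto T_Bk(G_Y(a))$ thus agree on the polynomials in evaluation forms. Both are maps, so they agree on $\cO(W,\KK)$ by Lemma~\ref{lem:dense}. Therefore
\begin{equation}\label{eq:mu}
\mu_a(k)=\bar\psi_a\big(T_Bk_i(G_Y(a))\big)\qquad\text{for all }k\in R.
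\end{equation}
Taking $k=\xi a$, for all $\xi\in Y^\times$, gives the formula for $F_Y(a)$.

Now let $u:Y\to Y_1$ and $v:Y_1\to Y$ be either a retraction, or a change of coordinates and its inverse. Put $a'=\Gamma(u,v)a$ and $\tilde k=(k_l\circ\Delta_l(v,u))_l$. Since $u\times\id$ and $v\times\id$ commute with the inclusions and projections used for tagging, we have
\[
\Gamma(u\times\id,v\times\id)[a,k,0]=[a',\tilde k,0].
\]
As $F$ is a family, it follows that $\mu_{a'}(\tilde k)=\mu_a(k)$. For constant tags, this shows that $Y$ and $Y_1$ have the same index $i$ and that $\psi_{a'}=\psi_a$. Any two spaces are retracts of their product, so $i$ does not depend on $Y$. For evaluation forms, it shows by~\eqref{eq:mu} that
\[
T_B\Delta_i(v,u)\circ G_{Y_1}\circ\Gamma(u,v)=G_Y .
\]
This says that the $G_j$ are families.
\end{proof}

\begin{lemma}\label{lem:unique}
If $F=H(i,G,\psi)$, where $G$ is a tuple of families, then $F$ determines $i$, $G$ and $\psi$.
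\end{lemma}

\begin{proof}
Apply $T_B\Delta_i(\pi,e)$ to $G_{Y'}[a,\alpha k,\alpha k']$. By invariance under scaling of the tags, the result does not depend on $\alpha\neq0$. At $\alpha=0$, it is $G_Y(a)$. Substituting in~\eqref{eq:head}, we find that the map $\mu$ of $F$ is $\mu_a(k)=\bar\psi(T_Bk_i(G_Y(a)))$. Constant tags then recover $i$ and $\psi$, and evaluation forms recover $G$.
\end{proof}

\subsection{Invariant scalars}

For simple types, $\psi_a$ is the identity of $\KK$. In general, we have to show that it does not depend on $a$, that is, to exclude numerical invariants such as traces. This is where we use the space $\Kfin$. It is large enough for an operation to record its input in its output, and two operations that do so are conjugate once they agree at the origin.

\begin{lemma}\label{lem:swindle}
Let $X=\Kfin$. Let $L$ be the functor $LY=V\times T_{B_1}Y\times\dots\times T_{B_r}Y$, where $V$ is a fixed finite-dimensional space and $r\geq1$. Let $S:\cO(LX,X)\to\KK$ be a map such that $S(\varphi\circ f\circ L\varphi^{-1})=S(f)$ for all $\varphi\in\Aut(X)$ with $\varphi(0)=0$. Then $S$ is constant.
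\end{lemma}

\begin{proof}
Every element $f$ of $\cO(LX,X)$ is the limit of $P_n\circ f\circ LP_n$. So it suffices to show that $S(f^\up)=S(0)$, where now $f:LY\to Y$ with $0<\dim Y<\infty$, and $f^\up=e\circ f\circ L\pi$ for a retraction of $X$ onto $Y$. All such retractions are linearly conjugate, so we may choose a convenient presentation of $X$.

Let $X_0=0$ and $X_{n+1}=Y\times LX_n$. The inclusion $X_0\subset X_1$ induces linear inclusions $X_n\subset X_{n+1}$, which are strict. We take $X=\bigcup_nX_n$, so that $X=Y\times LX$, with $e(y)=(y,0)$ and $\pi(y,w)=y$. Define $\tilde f:LX\to X$ by
\[
\tilde f(w)=\big(f(L\pi(w)),\,w\big).
\]

For $\alpha\neq0$, the recursion $\gamma(y,w)=(y,\alpha\,L\gamma(w))$ defines a linear automorphism of each $X_n$, and hence of $X$. As $\pi\gamma=\pi$, the conjugate of $\tilde f$ by $\gamma$ is $w\mapsto(f(L\pi(w)),\alpha w)$. Letting $\alpha$ tend to $0$, we get $S(\tilde f)=S(f^\up)$.

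Now let $\varphi_0$ be the identity of $X_0$, and define $\varphi_{n+1}$ on $X_{n+1}$ by
\[
\varphi_{n+1}(y,w)=\big(y+f(L(\pi\varphi_n)(w))-f(0),\ L\varphi_n(w)\big).
\]
By induction, $\varphi_{n+1}$ is an automorphism, with inverse $(y,w)\mapsto(y-f(L\pi(w))+f(0),L\varphi_n^{-1}(w))$. Since $\varphi_1(0)=0$, the map $\varphi_1$ extends $\varphi_0$, and by induction $\varphi_{n+1}$ extends $\varphi_n$. The union $\varphi$ is an automorphism of $X$ that fixes $0$.

Let $c:LY\to Y$ be the constant map with value $f(0)$. Then
\[
\varphi(\tilde c(w))=\varphi(f(0),w)=\tilde f(L\varphi(w)).
\]
So $S(f^\up)=S(\tilde f)=S(\tilde c)=S(c^\up)$. Conjugating by homotheties gives $S(c^\up)=S(\alpha c^\up)$ for $\alpha\neq0$, hence $S(c^\up)=S(0)$.
\end{proof}

\begin{prop}\label{prop:scalars}
Let $X=\Kfin$ and let $\Gamma$ be any list of types. If a map $S:\Gamma(X)\to\KK$ satisfies $S(\varphi\cdot a)=S(a)$ for all $\varphi\in\Aut(X)$, then it is constant.
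\end{prop}

\begin{proof}
By Lemma~\ref{lem:dense}, it suffices to show that $S(a)=S(0)$ for a finitary tuple $a$. Such a tuple is built by~\eqref{eq:finitary} from finitely many maps
\[
h_o:\prod_jT_{B_{oj}}X\to T_{C_o}X .
\]
Carrying out the same construction with arbitrary maps in their place defines a map $\Phi$ with $\Phi(h)=a$ and $\Phi(0)=0$. It commutes with the action of $\Aut(X)$. Indeed, applying $\varphi$ to~\eqref{eq:finitary} replaces $h$ by $\varphi\cdot h$ and each $b_j$ by $\varphi\cdot b_j$.

We now merge the $h_o$ into one map. Let $V=\prod_oC_o^\times$ and $LY=V\times Y\times\prod_{o,j}T_{B_{oj}}Y$. Let $\iota_o$ be the inclusion of $\prod_jT_{B_{oj}}X$ in $LX$, and let $\omega_o\in C_o\otimes C_o^\times\subset T_{C_o}LX$ be the canonical element. To any $f\in\cO(LX,X)$ we associate the maps
\[
h^f_o(w)=T_{C_o}f\big(\omega_o+1\otimes\iota_o(w)\big).
\]
The map $f\mapsto h^f$ commutes with the automorphisms that fix $0$. So $f\mapsto S(\Phi(h^f))$ is constant by Lemma~\ref{lem:swindle}, and its value at $f=0$ is $S(0)$. Take
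\[
f\big((v_o)_o,\,y,\,(w_o)_o\big)=\sum_o(v_o\otimes\id)(h_o(w_o)).
\]
Since this is linear in $(v_o)_o$, we have $h^f=h$. Therefore $S(a)=S(0)$.
\end{proof}

\subsection{Full completeness}

\begin{theorem}\label{thm:families}
For every type $\sigma$, the denotation is a bijection from the terms of type $\sigma$ to the countable families of type $\sigma$. If $\sigma$ is simple, it is also a bijection from the terms to the finite families.
\end{theorem}

\begin{proof}
We consider either all countable families, or all finite families of simple types. Injectivity follows from Lemma~\ref{lem:unique}, by induction on terms.

In Proposition~\ref{prop:head}, the homomorphism $\psi_a$ depends neither on $a$ nor on $Y$. For simple types this is clear. For countable families it holds over $\Kfin$ by Proposition~\ref{prop:scalars}, and every $Y$ is a retract of $\Kfin$. So each family under consideration has the form $F=H(i,G,\psi)$, where the $G_j$ are again under consideration. It remains to show that this decomposition is well founded.

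Take $Y=\KK$ and a parameter $\zeta\in\KK$. By induction on the type $\tau$, define $c_\tau\in\tau(\KK)$ by
\[
c_\tau(g_1,\dots,g_n)=1\otimes\Big(1+\zeta\sum_j\big(\varepsilon g_j(c)\big)^2\Big),
\]
where $c$ stands for the tuple of these elements at the appropriate types. Let $|F|(\zeta)=\varepsilon F_\KK(c)$. This is a map from $\KK$ to $\KK$. By~\eqref{eq:head} and the naturality of $\varepsilon$,
\begin{equation}\label{eq:size}
|F|(\zeta)=1+\zeta\sum_j|G_j|(\zeta)^2 .
\end{equation}

We claim that $|F|(1)$ is always real. There is nothing to prove if $\KK=\RR$. If $\KK=\CC$, then~\eqref{eq:size} shows, by induction on $n$, that the $n$th Taylor coefficient of every $|F|$ is a natural number. By the Cauchy inequality, the entire function $|F|$ is then a polynomial, and $|F|(1)$ is an integer.

Now~\eqref{eq:size} gives $|F|(1)\geq1$ for every family, and hence $|F|(1)\geq1+|G_j|(1)$. By induction on the integer part of $|F|(1)$, each $G_j$ is the denotation of a term, and so is $F$.
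\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a model space, in $\Smo$ or in $\Quant$.
\begin{enumerate}
\item Let $\sigma$ be a simple type and $F\in\sigma(X)$. Then $F$ is invariant under $\Aut(X)$ if and only if it is invariant under $\Aut_2(X)$, if and only if it is the denotation of a closed $\lambda$-term. This term is unique up to $\beta\eta$-conversion.
\item Suppose that $X$ has a retraction onto $\Kfin$, as do $\Kfin$ and $\KK((z))$. Then, for every type $\sigma$, the denotation is a bijection from the terms of type $\sigma$ to the $\Aut(X)$-invariant elements of $\sigma(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:sound}, $\sem t_X$ is invariant. It determines the finite family of $t$ and, in the second case, its countable family. So it determines $t$, by Theorem~\ref{thm:families}.

Let $F$ be an $\Aut_2(X)$-invariant element of simple type. Its finite family is that of a term $t$, so $F=\sem t_X$ by Proposition~\ref{prop:families}.

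In the second case, let $F$ be $\Aut(X)$-invariant. Then $F^\dn\in\sigma(\Kfin)$ is invariant, since automorphisms of $\Kfin$ extend to $X$. By Proposition~\ref{prop:families} and Theorem~\ref{thm:families}, it is the denotation of a term $t$. The finite families of $F$ and $\sem t_X$ can be computed through $\Kfin$. They are therefore equal, and $F=\sem t_X$.
\end{proof}

In categorical terms, the free cartesian closed category on the atoms embeds fully and faithfully in the category of spaces with an action of the changes of coordinates, and equivariant maps.

\section{Invariance under linear changes of coordinates}\label{sec:linear}

In this section $\KK=\CC$ and $X=\CC((z))=\bigoplus_{n<0}\CC\times\prod_{n\geq0}\CC$. \emph{Formulas} are built from atoms with $1$, $\otimes$, $\multimap$, $\with$ and $\oc$. Negation is $A\multimap1$, and the other connectives are obtained from it by duality. A formula $A$ has an interpretation $A(X)$ in the category $\Lin$ of~\cite{KT18}. There $\multimap$ is $\linb$, the connective $\with$ is the product, and $\otimes$ is the completed tensor product, which is universal for bounded bilinear functions into spaces.

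Let $u,v$ be bounded linear endomorphisms of $X$, indexed by the atoms. By functoriality we obtain $A(u,v):A(X)\to A(X)$, where $u$ acts at the positive occurrences of atoms and $v$ at the negative ones. Invariance under $\GL(X)$ is defined as before.

\subsection{Multiplicative formulas}\label{subsec:mult}

A formula $M$ is \emph{multiplicative} if it uses only $1$, $\otimes$ and $\multimap$. Let $I_M$ be the set of functions from the occurrences of atoms in $M$ to $\ZZ$. A sequence in $I_M$ is \emph{regular} if, at each occurrence, it tends to $-\infty$, is constant, or tends to $+\infty$. The occurrence then receives the \emph{value} $-$, $0$ or $+$ respectively. The unit has value $0$, and values are extended to $M$ by the tables
\[
\begin{array}{c|ccc}
\otimes&-&0&+\\\hline
-&-&-&-\\
0&-&0&+\\
+&-&+&+
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
\multimap&-&0&+\\\hline
-&+&+&+\\
0&-&0&+\\
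+&-&-&+
\end{array}
\]
where the row gives the left argument. Every sequence has a regular subsequence, and a regular sequence has value $0$ only if it is constant. A subset of $I_M$ is \emph{admissible} if it contains no regular sequence of value $-$. Finite unions of admissible sets are admissible, and so is the range of a regular sequence of value $0$ or $+$.

\begin{lemma}\label{lem:seq}
Taking coefficients identifies $M(X)$ with the space $E_M$ of all $x\in\CC^{I_M}$ whose support is admissible. Its bounded sets are the subsets of the boxes $\{y\mid\forall\alpha,\ |y_\alpha|\leq|x_\alpha|\}$, for $x\in E_M$.
\end{lemma}

\begin{proof}
Give $E_M$ the seminorms $|x_\alpha|$ and $\sum_n|c_nx_{\alpha_n}|$, where $(\alpha_n)$ has value $-$ and the scalars $c_n$ are arbitrary. These sums have finitely many non-zero terms. A set is bounded if and only if it is bounded in each coordinate and the union of its supports is admissible, that is, if it lies in a box. Each box is the unit ball of a Banach space, so $E_M$ is Mackey-complete.

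Let $e_\alpha$ be the unit vectors. If $\alpha_1,\alpha_2,\dots$ enumerates the support of $x\in E_M$, then $(2^nx_{\alpha_n})_n$ also defines an element of $E_M$. So each $y$ in the box of $x$ is the Mackey-convergent sum of the $y_\alpha e_\alpha$. A bounded linear function $f$ from $E_M$ to a space is therefore determined by the vectors $f(e_\alpha)$. By summing geometric series, these can be any vectors such that
\begin{equation}\label{eq:box}
\{c_\alpha f(e_\alpha)\mid\alpha\in J\}\text{ is bounded, for every admissible $J$ and all scalars $c_\alpha$.}
\end{equation}
A set of such functions is equibounded if and only if~\eqref{eq:box} holds uniformly on it.

We proceed by induction on $M$. The cases of $1$ and of an atom are clear.

For $M\multimap M'$, consider a set of matrices on $I_M\times I_{M'}$, and let $\Sigma$ be the union of their supports. Condition~\eqref{eq:box} holds uniformly if and only if each coefficient is bounded and, for every admissible $J$,
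\begin{itemize}
\item the set of indices $\beta$ that are related by $\Sigma$ to some $\alpha\in J$ is admissible;
\item each $\beta$ is related to only finitely many $\alpha\in J$.
\end{itemize}
By extracting regular subsequences, the first condition fails for some $J$ exactly when $\Sigma$ contains a sequence with values $(0,-)$ or $(+,-)$. The second fails exactly when it contains one with values $(+,0)$. Together, they say that $\Sigma$ is admissible.

For $M\otimes M'$, extraction shows that a set is admissible if and only if both of its projections are. Thus $(x,y)\mapsto(x_\alpha y_\beta)$ is a bounded bilinear function into $E_{M\otimes M'}$. Let $h$ be any bounded bilinear function on $E_M\times E_{M'}$. On a product of countable sets, every family of scalars $c_{\alpha\beta}$ is dominated by a product $c'_\alpha c''_\beta$. So the vectors $h(e_\alpha,e_\beta)$ satisfy~\eqref{eq:box}, and $h$ factors uniquely through $E_{M\otimes M'}$. This is the universal property of the tensor product.
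\end{proof}

Suppose that the matrices of $u$ and $v$ have finitely many non-zero entries in each row and column. Then $M(u,v)$ acts on coefficients by $u$ at each positive occurrence, and by the transpose of $v$ at each negative one.

\paragraph{Linkings.}
A \emph{linking} $\kappa$ on $M$ partitions the occurrences into \emph{links}, each made of a positive and a negative occurrence of the same atom. Together with the syntax tree of $M$, written with $\otimes$ and $\parr$, it is a cut-free proof structure. It is \emph{correct} if every graph obtained by deleting one premise of each $\parr$ is acyclic. The correct linkings are those of the proofs of classical multiplicative Linear Logic with the mix rules~\cite{DR89,FR94}.

\begin{theorem}[Retor\'e \cite{Ret97}]\label{thm:retore}
A linking on $M$ is correct if and only if no assignment of values $-,0,+$ to its links gives $M$ the value $-$.
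\end{theorem}

Retor\'e's formulation is that a proof structure is correct if and only if its interpretation in coherence spaces is a clique. The three values record whether two experiments are strictly incoherent, equal or strictly coherent, and the tables above are those of coherence spaces. Units have value $0$ and lie on no cycle, so they can be erased from both conditions.

Let $\sem\kappa\in\CC^{I_M}$ be the indicator function of the indices that are constant on each link. By Lemma~\ref{lem:seq} and Theorem~\ref{thm:retore}, it belongs to $M(X)$ exactly when $\kappa$ is correct. When $\kappa$ comes from an intuitionistic proof, $\sem\kappa$ is the usual interpretation of that proof, each axiom being an identity matrix.

\begin{prop}\label{prop:mll}
The $\GL(X)$-invariant elements of $M(X)$ are the linear combinations of the elements $\sem\kappa$ with $\kappa$ correct.
\end{prop}

\begin{proof}
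Let $\kappa$ be correct, and let $u,v$ be matrices of finite support. The coefficient of $M(u,v)\sem\kappa$ at $\alpha$ is the product, over the links, of the entries $(u_pv_p)_{\alpha^+,\alpha^-}$. Here $p$ is the atom of the link and $\alpha^\pm$ are the indices at its two ends. Both sides of this identity are maps of $u$ and $v$, and matrices of finite support are dense in $\linb(X,X)$. So it holds for all $u,v$. Taking $v=u^{-1}$ shows that $\sem\kappa$ is invariant.

Conversely, let $F$ be invariant. Its coefficients with indices in $[-N,N]$ form a tensor on $\CC^{2N+1}$, which is invariant under one copy of $\GL_{2N+1}$ for each atom. By the first fundamental theorem of invariant theory~\cite{Wey39}, such a tensor is a linear combination of complete contractions. It thus agrees with $\sum_\kappa c_\kappa\sem\kappa$ on these indices, the sum being over all linkings.

Say that $\alpha$ \emph{separates} $\kappa$ if it is constant on each link of $\kappa$ and takes distinct values on distinct links. Then $\alpha$ lies in the support of no other linking, so $c_\kappa=F_\alpha$. For large $N$, the $c_\kappa$ are therefore independent of $N$, and $F=\sum_\kappa c_\kappa\sem\kappa$ on all of $I_M$.

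Suppose that $\kappa$ is incorrect, and number its links from $1$ to $m$. Theorem~\ref{thm:retore} gives values $s_j\in\{-1,0,1\}$ for which $M$ has value $-$. Let $\alpha_n$ be equal to $j+s_jmn$ on the $j$th link. This is a regular sequence of value $-$, and each $\alpha_n$ separates $\kappa$. As the support of $F$ is admissible, $c_\kappa=0$.
\end{proof}

\subsection{Taylor expansion at all formulas}

We recall the exponential of~\cite[Section 5]{KT18}. There is a map $\delta:E\to\oc E$ such that composition with $\delta$ is a bounded isomorphism $\linb(\oc E,E')\simeq\cO(E,E')$, and $\oc u(\delta_x)=\delta_{u(x)}$. Contraction and dereliction give a natural morphism $r^n:\oc E\to E^{\otimes n}$, with $r^n(\delta_x)=x^{\otimes n}$. Codereliction and cocontraction give a natural morphism $i^n:E^{\otimes n}\to\oc E$. For $n=0$, these are weakening and coweakening. The expansion of $\delta$ as a power series is
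\begin{equation}\label{eq:delta}
\delta_x=\sum_n\tfrac1{n!}\,i^n(x^{\otimes n}).
\end{equation}

\begin{defi}
The \emph{linearisations} of a formula $A$ are multiplicative formulas $M$, remembered with their derivation, and equipped with morphisms $i_M:M(X)\to A(X)$ and $r_M:A(X)\to M(X)$. They are generated as follows.
\begin{itemize}
\item An atom and $1$ linearise themselves, with the identity morphisms.
\item If $M,M'$ linearise $A,A'$, then $M\otimes M'$ linearises $A\otimes A'$, with $i_M\otimes i_{M'}$ and $r_M\otimes r_{M'}$. Likewise $M\multimap M'$ linearises $A\multimap A'$, with $f\mapsto i_{M'}fr_M$ and $f\mapsto r_{M'}fi_M$.
\item A linearisation of $A$ or of $A'$ gives one of $A\with A'$, by composition with the injection and the projection.
\item If $M_1,\dots,M_n$ linearise $A$, with $n\geq0$, then their tensor product linearises $\oc A$, with $i^n\circ\bigotimes_ji_{M_j}$ and $\bigotimes_jr_{M_j}\circ r^n$.
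\end{itemize}
The \emph{size} $|M|$ is the number of steps in the derivation. The \emph{weight} $w_M$ is the product of the numbers $1/n!$ over the uses of the last clause.

A \emph{differential net} of conclusion $A$ is a linearisation $M$ of $A$ with a linking $\kappa$ on it. It is \emph{correct} if $\kappa$ is, and its denotation is then $i_M\sem\kappa\in A(X)$.
\end{defi}

These are the cut-free nets of promotion-free DiLL with atomic axioms, one additive slice at a time. A positive $\oc$ becomes a tree of cocontractions over coderelictions, which is switched like $\otimes$. A negative $\oc$ becomes a tree of contractions over derelictions, which is switched like $\parr$. There are finitely many nets of a given conclusion and size.

\begin{prop}\label{prop:taylor}
For every formula $A$, the series $\sum_k\big(\sum_{|M|=k}w_M\,i_M\circ r_M\big)$ Mackey-converges to the identity in $\linb(A(X),A(X))$.
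\end{prop}

\begin{proof}
For $\zeta\in\CC$, define an endomorphism $R_A=R_A(\zeta)$ of $A(X)$. It is $\zeta\,\id$ for an atom and for $1$, and
\[
R_{A\otimes A'}=\zeta\,R_A\otimes R_{A'},\quad
R_{A\multimap A'}f=\zeta\,R_{A'}fR_A,\quad
R_{A\with A'}=\zeta\,(R_A\times R_{A'}),\quad
R_{\oc A}=\zeta\,\oc R_A .
\]
Then $R_A(0)=0$ and $R_A(1)=\id$. We show by induction that $R_A$ is a power series in $\zeta$, whose $k$th coefficient is $\sum_{|M|=k}w_M\,i_Mr_M$. This is clear for $\with$. For $\otimes$ and $\multimap$, it is the product formula for power series under a bounded bilinear function.

The function $u\mapsto\oc u$ is a map, since it corresponds to $(u,x)\mapsto\delta_{u(x)}$. So $R_{\oc A}$ is a power series, and its coefficients are determined by their values on the $\delta_x$. By~\eqref{eq:delta},
\[
R_{\oc A}(\zeta)\delta_x=\zeta\sum_n\tfrac1{n!}\,i^n\big((R_A(\zeta)x)^{\otimes n}\big),
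\]
uniformly for $|\zeta|\leq1$. We may thus take coefficients term by term. The $n$th term is divisible by $\zeta^{n+1}$, so only finitely many terms contribute to $\zeta^k$. By the induction hypothesis, their sum is $\sum_{|M|=k}w_M\,i_Mr_M\delta_x$.

Finally, by the Cauchy inequality on the disc of radius $2$, the coefficients of $R_A$ multiplied by $2^k$ form a bounded set. So the series Mackey-converges at $\zeta=1$.
\end{proof}

\subsection{Full completeness for Differential Linear Logic}

\begin{theorem}\label{thm:dill}
Let $A$ be any formula and $X=\CC((z))$. An element $F\in A(X)$ is invariant under $\GL(X)$ if and only if it is the sum of a Mackey-convergent series $\sum_kF_k$, where $F_k$ is a linear combination of denotations of correct differential nets of conclusion $A$ and size $k$.
\end{theorem}

\begin{proof}
The morphisms $i_M$ and $r_M$ commute with linear changes of coordinates, by naturality. So denotations of correct nets are invariant by Proposition~\ref{prop:mll}, and the invariant elements form a closed linear subspace.

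Conversely, let $F$ be invariant, and put $F_k=\sum_{|M|=k}w_M\,i_M(r_MF)$. Then $F=\sum_kF_k$ by Proposition~\ref{prop:taylor}. Each $r_MF$ is an invariant element of $M(X)$, hence a linear combination of correct linkings by Proposition~\ref{prop:mll}.
\end{proof}

A simple type is a formula, through $\sigma\To\tau=\oc\sigma\multimap\tau$. In this case the nets need neither mix nor classical reasoning. They are the normal terms of the resource calculus~\cite{ER08}, that is, normal linear $\lambda$-terms typed by linearisations. Our two main theorems then give a semantic criterion for the question of which series of resource terms come from $\lambda$-terms (compare~\cite{PT09}).

\begin{coro}
Let $\sigma$ be a simple type and $X=\CC((z))$. The $\GL(X)$-invariant elements of $\sigma(X)$ are the sums of the Mackey-convergent series of linear combinations of resource terms. Such a sum is the denotation of a $\lambda$-term if and only if it is also fixed by the translations and the quadratic shears, acting at any one atom.
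\end{coro}

\begin{proof}
After currying, a linearisation of $\sigma$ uses only $\multimap$. If it carries a linking with $m$ links, then its classical form has $m$ connectives $\parr$ and $m-1$ connectives $\otimes$. Each switching graph has $4m-1$ vertices and $4m-2$ edges, so it is connected as soon as it is acyclic. By~\cite{DR89}, a correct linking therefore comes from a cut-free proof without mix. Such a proof of an implicative formula is intuitionistic, and gives a normal linear $\lambda$-term. The first assertion now follows from Theorem~\ref{thm:dill}. The second follows from Theorem~\ref{thm:main}, since linear automorphisms, translations and quadratic shears generate $\Aut_2(X)$.
\end{proof}

\section{Hilbert space is not fully complete}\label{sec:limits}

Theorem~\ref{thm:dill} fails in finite dimension, where the trace realises the incorrect linking on $(p\multimap p)\multimap1$. It also fails for $H=\ell^2$. The formula $((p\multimap p)\multimap q)\multimap q$ has a single linking, which denotes $\Phi\mapsto\Phi(\id)$. Let $P_n$ be the coordinate projections, and let $\Phi:\linb(H,H)\to H$ be bounded and linear. On compact operators, each functional $\langle\Phi(\cdot),y\rangle$ has the form $\mathrm{tr}(N_y\,\cdot)$, with $N_y$ of trace class. So $\Phi(P_n)$ has a weak limit $F(\Phi)$, given by $\langle F(\Phi),y\rangle=\mathrm{tr}\,N_y$.

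The functional $F$ is bounded and linear, and it is $\GL(H)$-invariant because the trace is. It agrees with $\Phi(\id)$ when $\Phi$ is evaluation at a vector. But it vanishes when $\Phi$ vanishes on compact operators, although $\Phi(\id)$ may then be non-zero. Hence $F$ is not a multiple of the only proof.

Theorem~\ref{thm:main} also needs hypotheses. The automorphisms of $\CC$ are affine, so the midpoint is invariant over $\CC$. Global topology creates other invariants: on a sphere, the operator $(f,x)\mapsto f^{|\deg f|}(x)$ is smooth and commutes with diffeomorphisms. We do not know whether the first item of Theorem~\ref{thm:main} holds for $\ell^2$, or for a single space $\CC^n$ with $n\geq2$.

\section*{Conclusion}

Over the space of Laurent series, the model of Mackey-complete spaces and power series determines its own syntax. The operations that do not depend on linear coordinates are the series of proofs of Differential Linear Logic with mix. Those that do not depend on coordinates at all are the finite $\lambda$-terms, with infinitesimals when the types involve Weil bundles.

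A fuller logic of manifolds would need dependent types, so as to speak of vector fields and differential forms. The Lie bracket and the exterior derivative would then be among the invariants, and it would be interesting to know whether tagging still decomposes all of them.

\end{document}
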